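\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Very stable Higgs bundles beyond type $(1,\dots,1)$}
\author{Claude}
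\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hausel--Hitchin criterion for very stable Higgs bundles of type $(1,\dots,1)$ to fixed points of every type: a stable fixed point is the only nilpotent Higgs bundle of its Jordan type in its upward flow exactly when all powers of its Higgs field are transverse to the rank strata. From this we determine every very stable Higgs bundle of hook type and, on every curve, the very stable components which have length at least six or summands of rank at most two. A very stable component of type $(1,1,3,3,1)$ shows that the number six cannot be lowered.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g>1$ with canonical bundle $K$, and put $\gamma=g-1$. Following Drinfeld and Laumon \cite{laumon}, a vector bundle on $C$ is \emph{very stable} when zero is its only nilpotent Higgs field. Hausel and Hitchin \cite{HH} carried the notion over to the stable fixed points $\cE\in\M^{s\T}$ of the action of $\T=\C^\times$ on the moduli space $\M$ of rank $n$ Higgs bundles. They call $\cE$ very stable when its upward flow $W^+_\cE$ meets the nilpotent cone only in $\cE$, and \emph{wobbly} otherwise. A component of $\M^{s\T}$ is very stable when it contains a very stable point. For such components \cite[Theorem 1.3]{HH} computes the corresponding multiplicity in the nilpotent cone.

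A fixed point is a \emph{chain}
$$\cE=(E,\phi),\qquad E=E_1\oplus\dots\oplus E_r,\qquad \phi(E_i)\subset E_{i+1}K .$$
We write $n_i=\rank E_i$ and $d_i=\deg E_i$, and call $r$ the \emph{length} and $(n_1,\dots,n_r)$ the \emph{type}. For $i<j$ let
$$\phi_{ij}=\phi^{j-i}:E_i\to E_jK^{j-i}.$$
The classification theorem \cite[Theorem 1.2]{HH} says that a stable chain of type $(1,\dots,1)$ is very stable if and only if $\phi_{1n}$ has no repeated zero. For other types, \cite[Remarks 5.12 and 5.13]{HH} exhibit wobbly components and leave the list of very stable ones open, already in rank four.

Gonz\'alez \cite{gonzalez,gonzalez2} has extended the theorem to fixed points of Borel type for other groups and for parabolic Higgs bundles. Variants in type $(1,\dots,1)$ are in \cite{GH,GOP}. Pe\'on-Nieto \cite{PN} studies components of length two, and reports joint work with Pauly on rank three. Rayan \cite[\S11]{rayan} decides very stability of the general point for a family of chains of constant Jordan type $(n-1,1)$.

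Our first result removes the hypothesis on the type from \cite[Theorem 1.2]{HH}. Call a chain \emph{transverse} if for all $i<j$
\begin{itemize}
\item when $n_i\ne n_j$, the map $\phi_{ij}$ has maximal rank at every point of $C$;
\item when $n_i=n_j$, the section $\det\phi_{ij}$ is non-zero and has no repeated zero.
\end{itemize}
The Jordan type of a nilpotent Higgs bundle always means that at the generic point of $C$.

\begin{theorem}\label{main}
Let $\cE\in\M^{s\T}$ have any type. Then $\cE$ is the only nilpotent Higgs bundle of its Jordan type in $W^+_\cE$ if and only if $\cE$ is transverse. In particular every very stable Higgs bundle is transverse.
\end{theorem}

In type $(1,\dots,1)$ all nilpotent points of $W^+_\cE$ have one Jordan block, so this contains \cite[Theorem 1.2]{HH}. In other types one must also control larger Jordan types. We do this point by point for the \emph{hook types} $(1^a,p,1^b)$, which interpolate between $(1,\dots,1)$ and $(n)$. Here $1^a$ stands for $a$ entries equal to $1$.

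\begin{theorem}\label{hook}
Let $\cE\in\M^{s\T}$ have type $(1^a,p,1^b)$ with $p\ge2$ and $a+b\ge1$. If $p\ge3$, or if $\cE$ is not transverse, then $\cE$ is wobbly. Otherwise let $W=E_{a+1}$, let $S\subset W$ be the image of $E_aK^{-1}$ when $a>0$, and let $Y\subset W$ be the kernel of $\phi$ when $b>0$. Then $\cE$ is very stable if and only if
\begin{enumerate}
\item $H^0(\Hom(W/S,S)K^{a+1})=0$ if $a>0$, and $H^0(\Hom(W/Y,Y)K^{b+1})=0$ if $b>0$;
\item for every other line subbundle $M\subset W$,
$$H^0\Big(\Hom(W/M,M)\,K\big(\lfloor\tfrac a{a+1}Z_S\rfloor+\lfloor\tfrac b{b+1}Z_Y\rfloor\big)\Big)=0 .$$
\end{enumerate}
Here $Z_S$ and $Z_Y$ are the divisors of $M\to W/S$ and $M\to W/Y$, and a term is omitted when $a$ or $b$ is zero.
\end{theorem}

For $a=b=0$ the second condition is the definition of a very stable bundle of rank two. We next turn to components.

\begin{theorem}\label{components}
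Let $F$ be a component of $\M^{s\T}$ such that either $r\ge6$ or all $n_i\le2$. Then $F$ is very stable if and only if its type is $(1,\dots,1)$, or its type is $(1^a,2^l,1^b)$ with $l\in\{1,2\}$ and
\begin{equation}\label{degrees}
\begin{aligned}
d_i-d_{i+1}&=2\gamma&&\text{whenever } n_i=n_{i+1}=1,\\
2d_1-d_{a+1}&\le(2a-1)\gamma&&\text{if } a>0,\\
d_{a+l}-2d_r&\le(2b-1)\gamma&&\text{if } b>0,\\
d_{a+1}-d_{a+2}&\le2\gamma&&\text{if } l=2 .
\end{aligned}
\end{equation}
\end{theorem}

Together with Theorem~\ref{hook} and Laumon's theorem for type $(n)$, this gives the whole list in ranks $n\le4$, on every curve. The bound on the length is the best possible.

\begin{theorem}\label{sharp}
On every curve of genus $g\ge7$ there are very stable Higgs bundles of type $(1,1,3,3,1)$.
\end{theorem}

We do not obtain the complete list in lengths $2\le r\le5$ when a summand has rank at least three.

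The paper is arranged as follows. Section~\ref{lifts} describes upward flows and the general point of a component. Section~\ref{hecke} proves Theorem~\ref{main} by Hecke transformations, the tool also used in \cite{HH}. In Section~\ref{trunc} we show that truncations of a very stable chain are very stable, and deduce numerical obstructions. Theorems~\ref{hook}, \ref{components} and \ref{sharp} are proved in Sections~\ref{hooks}, \ref{two} and \ref{five}. Section~\ref{further} records what is left open.

\section{Upward flows of chains}\label{lifts}

Powers of $K$ are trivialised without comment in local computations. Put $\fg_k=\bigoplus_i\Hom(E_{i+k},E_i)$, so that $\phi\in H^0(\fg_{-1}K)$. Elements of $\fg_k$ are said to have \emph{degree} $k$. For $k\ge1$ let $\fu_k\subset\fg_k$ be the kernel of $\ad\phi$, and put $\fu=\bigoplus_{k\ge1}\fu_k$.

A \emph{lift} of a chain $\cE$ is a Higgs bundle $(V,\Phi)$ with a filtration $0=F_0\subset\dots\subset F_r=V$ by subbundles such that $\Phi(F_i)\subset F_{i+1}K$, together with an isomorphism of the associated graded chain with $\cE$. It is \emph{trivial} if it is isomorphic, as a lift, to $\cE$.

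If $\cE$ is stable, then by \cite[Proposition 3.4]{HH} the points of $W^+_\cE$ are the Higgs bundles admitting such a filtration, and the filtration is unique. So they are the isomorphism classes of lifts. The same proof, applied to an equivariant universal bundle, shows that the lifts form an algebraic family over the affine space $W^+_\cE$, and \'etale locally in $\cE$ as well. The element $\lambda\in\T$ multiplies $\Phi$ by $\lambda$ and the identification $F_i/F_{i-1}\cong E_i$ by $\lambda^{-i}$. We call an arbitrary chain, stable or not, \emph{very stable} if all its nilpotent lifts are trivial. All these notions are compatible with duality, which reverses the chain.

If $\cE$ is stable then $(\End E,\ad\phi)$ is semistable of degree zero \cite{simpson}. Hence $\deg\fu_k\le0$, and
\begin{equation}\label{h1}
\fu_k\ne0\ \Longrightarrow\ H^1(\fu_k)\ne0 .
\end{equation}

Let $F$ be a component of $\M^{s\T}$. It is smooth, and $W^+_F\to F$ is locally a product with a positive $\T$-module \cite{BB}. The non-trivial nilpotent points form, modulo $\T$, a closed subset of a bundle of weighted projective spaces. So very stability is an open condition in $F$.

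\begin{lemma}\label{generic}
For general $\cE\in F$ the cokernel $\cC$ of $\ad\phi:\fg_0\to\fg_{-1}K$ is a torsion sheaf, $T_\cE F\to H^0(\cC)$ is surjective, and the section $\phi$ is transverse to every orbit of $\prod\mathrm{GL}_{n_i}$ in $\fg_{-1}$.
\end{lemma}

\begin{proof}
We have $T_\cE F=\mathbb H^1(\fg_0\to\fg_{-1}K)$, which always surjects onto $H^0(\cC)$. On a dense open subset of $F$ the orbit of $\phi$ at the generic point of $C$ is constant, and there every tangent vector maps to the torsion of $\cC$. The torsion-free quotient of $\cC$ is $\fu_1^*K$, which by \eqref{h1} has sections unless it is zero. So $\cC$ is torsion. Then $T_\cE F$ surjects onto every fibre of $\cC$, which is the normal space to the orbit of $\phi(c)$. Thus the universal section is transverse to the orbits, and generic smoothness gives the last claim.
\end{proof}

The next lemma is Laumon's argument for the existence of very stable bundles, applied to an arbitrary component.

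\begin{lemma}\label{weightone}
For general $\cE\in F$, every regular function of weight one on $W^+_\cE$ vanishes at all nilpotent points.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the contraction of the symplectic form $\omega$ with the vector field of the action. It has weight one, $d\vartheta=\omega$, and $\vartheta$ vanishes on the upward flows because they are Lagrangian \cite[Proposition 2.10]{HH}. So locally $\vartheta|_{W^+_F}=\sum u_i\alpha_i$, where the $u_i$ are the fibre coordinates of weight one and the $\alpha_i$ are one-forms on $F$. These form a coframe, since $\omega$ pairs the weights zero and one perfectly. The nilpotent cone is isotropic \cite{laumon} and $\T$-invariant, so $\vartheta$ vanishes on the smooth locus of each component $Z$ of its intersection with $W^+_F$. If $Z$ dominates $F$, then $Z\to F$ is generically a submersion, and so all $u_i$ vanish on $Z$.
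\end{proof}

\section{Hecke transformations and transversality}\label{hecke}

Fix $c\in C$ with completed local ring $\cO=\C[[z]]$, and let $\Lambda=\bigoplus\Lambda_i$ be the completed stalk of $E$. Call a lattice $\Lambda'\subset\Lambda[z^{-1}]$ \emph{admissible} if it is $\phi$-stable and $\Lambda'=u\Lambda$ for some $u\in1+\fg_{>0}[z^{-1}]$. The second condition says that $\Lambda'$ has associated graded $\Lambda$. So the Hecke transform which replaces $\Lambda$ by $\Lambda'$ is a lift of $\cE$.

Observe that $\phi_{ij}$ violates transversality at $c$ exactly when there are $y\in\Lambda_i$ and $y^*\in\Lambda_j^*$, both non-zero modulo $z$, such that for $k=j-i$
\begin{equation}\label{bad}
\phi^ky\equiv0,\quad y^*\phi^k\equiv0\pmod z,\qquad y^*\phi^ky\in z^2\cO .
\end{equation}
Indeed, the derivative of $\phi_{ij}$ is a bilinear form on the kernel and the dual of the cokernel of $\phi_{ij}(c)$. If both spaces are non-zero, the form vanishes on a pair of non-zero vectors unless both are lines and the determinant has a simple zero.

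\subsection{Chains which are not transverse}

\begin{proposition}\label{nontransverse}
If \eqref{bad} has a solution, there is an admissible lattice $\Lambda'\ne\Lambda$.
\end{proposition}

\begin{proof}
Let $p_0$ and $q_0$ be maximal with $\phi^{p_0}y$ and $y^*\phi^{q_0}$ non-zero modulo $z$. We take $u=1+\eta/z$, with $\eta$ of positive degree and non-zero modulo $z$.

If $p_0+q_0<k-1$, let $\eta=\phi^{p_0}y\otimes y^*\phi^{q_0}$. It has degree at least two, so $\eta^2=\eta\phi\eta=0$. Also $[\phi,\eta]\equiv0$ modulo $z$. Hence $u^{-1}\phi u=\phi+[\phi,\eta]/z$ preserves $\Lambda$.

If $p_0+q_0\ge k-1$, let $\eta=\sum_{p+q=k-1}\phi^py\otimes y^*\phi^q\in\fg_1$. Then
$$\phi u-u\phi=z^{-1}(\phi^ky\otimes y^*-y\otimes y^*\phi^k)$$
maps $\Lambda$ into the span $\Lambda_0$ of $y,\dots,\phi^{k-1}y,z^{-1}\phi^ky$. We have $\eta y=0$ and $\eta\phi^py=(y^*\phi^ky)\phi^{p-1}y$ for $1\le p\le k$. So $\eta/z$ preserves $\Lambda_0$, and $\Lambda_0=u\Lambda_0\subset u\Lambda$. Therefore $u\Lambda$ is $\phi$-stable.
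\end{proof}

\subsection{Transverse chains}

\begin{proposition}\label{transverse}
If $\cE$ is transverse, then $\fu=0$, and $\Lambda$ is the only admissible lattice at each point.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Decompose $\Lambda/z\Lambda$ into graded Jordan blocks. Each occupies an interval of indices. For blocks $I=[i,j]$ and $I'=[i',j']$ write $I\prec I'$ if $i<i'$ and $j<j'$. A non-zero map $I'\to I$ of positive degree commuting with $\phi(c)$ can exist only if $I\prec I'$. In that case $\phi_{ij'}(c)$ has both a kernel and a cokernel. So no such pair occurs at a general point, and $\fu=0$. (The blocks at a general point form a pyramid in the sense of \cite{EK}.)

Let $I\prec I'$ at $c$. Then $i'\le j+1$, since otherwise the last vector of $I$ and the first covector of $I'$ solve \eqref{bad}. There is no second block $I''$ with $I\prec I''$, for then $\phi_{i,j+1}(c)$ would have a kernel, and a cokernel of dimension at least two. Dually there is no second block $I''\prec I'$. As $\prec$ is transitive, the pairs $I\prec I'$ are therefore disjoint.

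The normal space to the orbit of $\phi(c)$ is dual to the space of degree one endomorphisms commuting with $\phi(c)$. It has one basis vector for each pair, represented by the map sending the last vector of $I$ to the vector of $I'$ of index $j+1$. By Hensel's lemma we can conjugate $\phi$ into this slice. So $\Lambda$ is a direct sum of constant Jordan blocks and, for each pair, a module with generators $e\in\Lambda_i$, $f\in\Lambda_{i'}$ and relations
\begin{equation}\label{pair}
\phi^{p+q}e=h\,\phi^qf,\qquad\phi^{j'+1-i'}f=0,\qquad p=i'-i,\quad q=j+1-i' .
\end{equation}
Transversality of $\phi_{i,j+1}$ shows that $h$ has a simple zero, and we rescale $f$ so that $h=z$.

\emph{Step 2: reduction to one summand.} Write $X^\circ$ for the part of an endomorphism $X$ which is off-diagonal for this decomposition. For $k\ge0$ the map $\ad\phi:\fg^\circ_{k+1}\to\fg_k^\circ$ is injective modulo $z$, so its image has a complement $S_k$. Let $u\Lambda$ be admissible and put $u^{-1}\phi u=\phi+\sum_{k\ge0}\psi_k$, with $\psi_k\in\fg_k$. Multiplying $u$ on the right by elements of $1+\fg_{>0}$, one degree at a time, we arrange that $\psi_k^\circ\in S_k$ for all $k$. The components of $u$ satisfy
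$$[\phi,u_{k+1}]=\psi_k+\sum_{m=1}^ku_m\psi_{k-m}.$$
By induction on $k$ the sum is block diagonal. Hence $[\phi,u^\circ_{k+1}]=\psi_k^\circ$, and both $u^\circ_{k+1}$ and $\psi^\circ_k$ vanish. Thus $u$ is block diagonal.

\emph{Step 3: one summand.} It suffices to show that an admissible $\Lambda'$ contains the generators of $\Lambda$. A generator of lowest index lies in $\Lambda'$, which settles the constant blocks. For \eqref{pair} we have $e\in\Lambda'$ and $f'=f+\psi(\phi)e\in\Lambda'$, for some polynomial $\psi$ over $\C((z))$ of degree less than $p$. With $\alpha(x)=x^p+z\psi(x)$,
$$\phi^q\alpha(\phi)e=z\phi^qf'\in z\Lambda' .$$
The vectors $e,\dots,\phi^{p+q-1}e$ are part of a basis of $\Lambda'$. So $\alpha$ has coefficients in $\cO$, and $x^q\alpha$ reduces to the minimal polynomial of $e$ in $\Lambda'/z\Lambda'$. Since $\phi$ is nilpotent, $\alpha\equiv x^p$ modulo $z$. Hence $\psi$ has coefficients in $\cO$, and $f\in\Lambda'$.
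\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cE$ be transverse, and let $(V,\Phi)$ be a nilpotent lift with the Jordan type of $\phi$. Over $\C(C)$ we split the filtration and write $\Phi=\phi+\psi_k+\psi_{k+1}+\cdots$ with $k\ge0$. The curve $t\mapsto\phi+t^{k+1}\psi_k+t^{k+2}\psi_{k+1}+\cdots$ consists of conjugates of $t\Phi$ for $t\neq0$, so it lies in the conjugacy class of $\phi$. Hence $\psi_k\in[\phi,\fg_{k+1}]$, and we can remove $\psi_k$ by a conjugation. Repeating this, we find that the lift is trivial over $\C(C)$. It is then given by admissible lattices, and is trivial by Proposition~\ref{transverse}.

Now let $\cE$ not be transverse. If $\fu=0$, a lift has at most one trivialisation over $\C(C)$, so the lift provided by Proposition~\ref{nontransverse} is non-trivial. If $\fu\ne0$, let $k$ be minimal with $\fu_k\ne0$. Cover $C$ by two affine open sets, use \eqref{h1} to choose a cocycle $\eta$ with non-zero class in $H^1(\fu_k)$, and reglue $\cE$ by $1+\eta$. The sheaf of automorphisms of the trivial lift is $1+\fu$. The homomorphism $1+\fu\to\fu_k$ shows that the new lift is non-trivial. In both cases the Jordan type is that of $\phi$.
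\end{proof}

\section{Truncations and numerical obstructions}\label{trunc}

\subsection{Very stability is inherited by truncations}

\begin{theorem}\label{heredity}
If $\cE\in\M^{s\T}$ is very stable, then so is every truncated chain $E_i\oplus\dots\oplus E_j$. In particular every $E_i$ is a very stable vector bundle.
\end{theorem}

\begin{proof}
Truncations of $\cE$ are transverse. By duality and induction it suffices to delete the first summand of a transverse very stable chain. We claim that for such a chain
\begin{equation}\label{ends}
\text{there is no non-zero }\beta:E_j\to E_1K\text{ with }j\ge2\text{ and }\beta\phi_{1j}=0 .
\end{equation}
Take a counterexample with $j$ maximal. The lift $(E,\phi+\beta)$ is nilpotent, so $(\phi+\beta)u=u\phi$ for some $u\in1+H^0(\fg_{>0})$. As $\fu=0$, we get $u_k=0$ for $k<j$ and $[\phi,u_j]=-\beta$. The component $u':E_{j+1}\to E_1$ of $u_j$ then satisfies $u'\phi=\beta$. Its product with a non-zero one-form contradicts the maximality of $j$.

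Let $V'$ be a nilpotent lift of $E_2\oplus\dots\oplus E_r$. Using $\phi:E_1\to E_2K\subset V'K$, make $V=E_1\oplus V'$ into a nilpotent lift of the whole chain. It is trivial. Under a trivialisation the projection $V\to E_1$ has components $E_j\to E_1$ which kill the image of $\phi$. For $j\ge2$ they vanish, by \eqref{ends} applied to their products with a one-form. So the trivialisation carries $V'$ to $E_2\oplus\dots\oplus E_r$.
\end{proof}

\subsection{Inequalities}

We now compare the numbers of unknowns and equations on linear families of lifts of truncations. This refines the comparison of weights in \cite[Remark 5.12]{HH}. The even lifts in the second part below are also the subject of \cite{GH,PN}. In this section all slopes are divided by $\gamma$, and $\mu_i$ is the slope of $E_i$.

\begin{proposition}\label{inequalities}
Let $\cE\in\M^{s\T}$ be very stable.
\begin{enumerate}
\item If $i<j$ and $n_i\le n_j$, then
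\begin{equation}\label{P}
n_j(1+\mu_i-\mu_j)\le(j-i+1)(n_i+1)-1 .
\end{equation}
\item Let $(n_i,n_{i+1},n_{i+2})=(p,q,s)$, $x_1=1+\mu_i-\mu_{i+1}$ and $x_2=1+\mu_{i+1}-\mu_{i+2}$. Then
\begin{equation}\label{T}
s(q-p)x_2\le2q^2+q-3ps+p(s-q)x_1 .
\end{equation}
\item If $n_i=n_{i+1}=p\ge2$, then $\mu_i-\mu_{i+1}\le1$. If $p=3$, then $\mu_i-\mu_{i+1}\le2/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{heredity} we may pass to the relevant truncation, and take $i=1$.

1. For $\beta\in H^0(E_j^*E_1K)$ the lift $\phi+\beta$ is nilpotent exactly when $\beta\phi_{1j}$ is. It is trivial only if $\beta=0$, because $\fu=0$. So the characteristic polynomial of $\beta\phi_{1j}$ defines a map $H^0(E_j^*E_1K)\to\bigoplus_{k=1}^{n_1}H^0(K^{jk})$ with zero fibre $\{0\}$. Comparing dimensions by Riemann--Roch gives \eqref{P}.

2. A Dolbeault cocycle $(\alpha,\beta)$ for $\mathbb H^1(\fg_2\to\fg_1K)$ defines a lift $(\bar\partial+\alpha,\phi+\beta)$. As $\fu=0$, it is trivial only if the class is zero. It is nilpotent if $(\phi+\beta)^2|_{E_2}$ is, which imposes $\sum_{k=1}^qh^0(K^{2k})=(2q^2+q)\gamma$ homogeneous equations. The hypercohomology has dimension at least
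$$\chi(\fg_1K)-\chi(\fg_2)=\big(pqx_1+qsx_2-ps(x_1+x_2-3)\big)\gamma,$$
and \eqref{T} follows.

3. The divisor $D'$ of $\det\phi_{12}$ has degree $\delta=2p\gamma-d_1+d_2$, and $\chi(E_2^*E_1K)=3p^2\gamma-p\delta$. In the argument of part 1, $\det(\beta\phi)$ vanishes on $D'$. If $\delta<p\gamma$ there remain $(2p^2+p)\gamma-\delta$ equations, which is too few. So $\delta\ge p\gamma$, that is $\mu_1-\mu_2\le1$.

Let $p=3$ and suppose that $d_1-d_2>2\gamma$. Choose $k$ with $e=d_1-3k-2\gamma\in\{0,1,2\}$. By \cite{MS} there is a line subbundle $L_0\subset E_1$ with $d_1-3\deg L_0\le2g$. So the Quot scheme of invertible subsheaves $L\subset E_1$ of degree $k$ is non-empty, and it has dimension at least $e$. For each $L$ we have $h^0(E_2^*LK)\ge d_1-d_2+\gamma-e>0$, and a non-zero $\beta$ factors through only finitely many $L$. Hence the closed cone of $\beta$ of rank at most one has dimension greater than $3\gamma$. It therefore contains some $\beta\ne0$ with $\tr(\beta\phi)=0$. Then $\beta\phi$ is nilpotent, a contradiction.
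\end{proof}

\subsection{Long chains}

Let $\cE\in\M^{s\T}$ be very stable, with $r\ge2$ and $m=\max n_i\ge2$. Transversality makes the ranks unimodal. It also makes $\phi_{i,i+1}$ an isomorphism when $n_i=n_{i+1}<m$, and then $n_i=1$ by Proposition~\ref{inequalities}(3). By \eqref{T}, no three consecutive ranks equal $m$. So the type consists of some ones, a strict increase to $m$, possibly a second $m$, a strict decrease, and some ones.

Let $L$ summands precede, and $R$ summands follow, those of rank $m$. Put
\begin{gather*}
\lambda=\min_{i\le L+1}\mu(E_1\oplus\dots\oplus E_i)-\mu_{L+1},\qquad\theta=\mu_{L+1}-\mu_{r-R},\\
\rho=\mu_{r-R}-\max_{i\ge r-R}\mu(E_i\oplus\dots\oplus E_r).
\end{gather*}
Duality exchanges $(L,\lambda)$ with $(R,\rho)$, and stability gives
\begin{equation}\label{stab}
\lambda+\theta+\rho>0 .
\end{equation}
Write $\kappa(p,q)=(2p+1)/q-1$. By \eqref{P}, $\mu_i-\mu_{i+1}\le\kappa(n_i,n_{i+1})$ for $i\le L$.

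\begin{lemma}\label{numerics}
Suppose that $m\ge3$.
\begin{enumerate}
\item $\lambda\le0,\frac12,\frac14,-\frac14,-\frac12$ according as $L=0,1,2,3$ or $L\ge4$. Also $\lambda\le0$ if $n_L=1$.
\item If $m$ occurs twice, then $\kappa(n_L,m)+\theta/2\le\frac23$ for $L\ge1$, $\lambda+\theta/2\le0$ for $L=2$, and $\lambda+\theta/2\le-\frac14$ for $L\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\lambda$ for $L\le1$ are clear, since $\kappa(n_1,m)<1$ when $n_1<m$.

Let $m$ occur twice and $L\ge1$, and put $t=m-2n_L$. Then \eqref{T} gives $\theta\le(1+t)/(m-n_L)$, so
$$\kappa(n_L,m)+\frac\theta2\le\frac{2m+t-t^2}{2m(m-n_L)} .$$
The right side is at most $1/(m-n_L)$. For $n_L=m-1$ it equals $\frac23$ if $m=3$, and is at most $\frac14$ otherwise. Thus
\begin{equation}\label{plateau}
\kappa(n_L,m)+\theta/2\le\tfrac12,\quad\text{except that the bound is $\tfrac23$ for }(n_L,m)=(2,3).
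\end{equation}

Let $a$ be the number of initial ones. If $a\ge1$, then $\mu_i=\mu_1-2(i-1)$ for $i\le a$. With $q=n_{a+1}$, inequality \eqref{P} for the indices $1,a+1$ gives
\begin{equation}\label{start}
\mu(E_1\oplus\dots\oplus E_a)-\mu_{a+1}\le\frac{2a+1}q-a,\qquad1+\mu_a-\mu_{a+1}\le\frac{2a+1}q-2a+2 .
\end{equation}
If $L=a\ge1$, we get $\lambda\le(1-a)/3$, and $\lambda\le\frac14-\frac a2$ when $m\ge4$. With Proposition~\ref{inequalities}(3) this proves all the claims. So assume that $L>a$ and $L\ge2$.

We define numbers $t_j$ for $a<j\le L$ such that
\begin{equation}\label{tj}
\lambda+\mu_{L+1}-\mu_{j+1}\le\kappa(n_j,n_{j+1})+t_j .
\end{equation}
If $a=0$, take $t_1=0$. If $a\ge1$, put $s=n_{a+2}$. Inserting \eqref{start} into \eqref{T} gives
$$1+\mu_{a+1}-\mu_{a+2}\le\frac{2q+2a+1}s-\frac{2a+1}q,$$
so we may take $t_{a+1}=-a(1-2/s)$. When $q=2$ we subtract a further $1/(a+2)$, by using the slope of $E_1\oplus\dots\oplus E_{a+1}$ instead.

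For the later triples $2\le p<q<s$, inserting $x_1\le(2p+1)/q$ into \eqref{T} gives
$$x_2-1\le\kappa(q,s)-\kappa(p,q)+\tau,\qquad\tau=\frac{2p}s-1-\frac{p-1}{q-p},$$
so we may take $t_j=t_{j-1}+\tau$. We claim that
\begin{equation}\label{tau}
\tau+\kappa(q,s)\le\tfrac14,\qquad\tau\le-\tfrac12 .
\end{equation}
Both expressions decrease with $s$, so let $s=q+1$. With $u=p-1\ge1$ and $k=q-p$, the first inequality reads $k^2-(3u+2)k+4u^2+8u\ge0$. This holds because the discriminant is negative. The second follows, since $\kappa(q,q+1)\ge\frac34$.

Consequently, whenever they are defined, $t_1=0$, $t_2\le-\frac12$, and $t_j\le-\frac{11}{12}$ for $j\ge3$. Moreover $t_2=-\frac23$ for a type beginning $(1,2,3)$. Now \eqref{tj} for $j=L$ and \eqref{plateau} give part 2.

If $L\ge a+2$, then $\lambda\le t_{L-1}+\frac14$ by \eqref{tau}. If $L=a+1$, then \eqref{tj} gives $\lambda\le1-a+(2a-1)/m\le\frac34-\frac a2$ for $m\ge4$, and $\lambda\le\frac{2-a}3-\frac1{a+2}$ for $m=3$. In each case part 1 follows.
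\end{proof}

\begin{corollary}\label{long}
A stable chain with a summand of rank at least three is wobbly if $r\ge6$, or if it has hook type and $r\ge2$.
\end{corollary}

\begin{proof}
Suppose it is very stable. For a hook type, $\lambda,\rho\le0$ and $\theta=0$, contradicting \eqref{stab}. Let $r\ge6$, and assume by duality that $L\ge R$. If $m$ occurs once, then $L+R\ge5$, and Lemma~\ref{numerics}(1) gives $\lambda+\rho\le0$. If $m$ occurs twice and $R\ge2$, then Lemma~\ref{numerics}(2) and its dual give $\lambda+\theta+\rho\le0$. Both contradict \eqref{stab}.

In the remaining case $m$ occurs twice, $R\le1$ and $L\ge3$. Stability gives $\lambda+\rho'>0$, where $\rho'=\mu_{L+1}-\mu(E_{L+1}\oplus\dots\oplus E_r)$. If $R=0$ then $\rho'=\theta/2$. If $R=1$, the dual of Lemma~\ref{numerics}(2) gives
$$\rho'=\frac\theta2+\frac{n_r}{2m+n_r}\Big(\frac\theta2+\mu_{r-1}-\mu_r\Big)\le\frac\theta2+\frac29 .$$
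Either contradicts $\lambda+\theta/2\le-\frac14$.
\end{proof}

This proves the ``only if'' part of Theorem~\ref{components}. Indeed $m\le2$, and for $m=2$ the type is $(1^a,2^l,1^b)$ with $l\le2$ and with isomorphisms between consecutive line bundles. The inequalities in \eqref{degrees} are \eqref{P}, its dual, and Proposition~\ref{inequalities}(3).

\section{Very stable Higgs bundles of hook type}\label{hooks}

\subsection{Removing the longest Jordan block}

In this subsection $\cE\in\M^{s\T}$ is transverse of type $(1^a,p^l,1^b)$, with $p\ge2$ and $l\in\{1,2\}$. When $l=2$, let $D'$ be the divisor of $\det\phi_{a+1,a+2}$. A \emph{frame} is a pair of maps $v:A\to E_1$ and $w:E_r\to B$, with $A$ and $B$ line bundles, such that
\begin{itemize}
\item $\phi^jv$ for $j<a+l$, and $w\phi^j$ for $j<b+l$, vanish nowhere;
\item $\sigma_0=w\phi^{r-1}v$ has a reduced divisor $D$, disjoint from $D'$.
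\end{itemize}
We take $A=E_1$ if $a>0$, and a general $v$ with $\deg A\ll0$ if $a=0$. We choose $w$ in the dual way. This gives a frame when $l=1$. It also does so when $l=2$ and $\phi$ avoids the orbits of codimension at least two.

For $a<i\le a+l$, let $Q_i$ be the quotient of $E_i$ by the image of $\phi^{i-1}v$, and let $Y_i\subset E_i$ be the kernel of $w\phi^{r-i}$. Then $Y_i\to Q_i$ is injective with cokernel isomorphic to $\cO_D$. We shall use the condition
\begin{equation}\label{H}
H^0(Q_i^*AK)=0=H^0(B^*Y_iK)\qquad(a<i\le a+l).
\end{equation}
Its first half is automatic if $a=0$, and its second half if $b=0$.

Let $(V,\Phi)$ be a nilpotent lift, and regard $v$ and $w$ as maps $A\to V\to B$. We borrow the transfer function and zero dynamics of linear control theory. For a local section $e$ of $V$ put
$$P_e(x)=x^n\,w(x-\Phi)^{-1}e=\sum_{j=0}^{n-1}w(\Phi^je)\,x^{n-1-j},$$
so that $P_{\Phi e}=xP_e-w(e)x^n$. With $\sigma_k=w\Phi^{r-1+k}v$ and $\sigma=P_v=\sum_k\sigma_kx^{n-r-k}$, we have
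\begin{equation}\label{Pv}
P_{\Phi^jv}=x^j\sigma\quad(j<r),\qquad P_{\Phi^rv}=x^r\sigma-\sigma_0x^n .
\end{equation}
For $e\in F_{a+l}$ the polynomial $P_e$ has degree at most $n-1-b$, and its coefficient in that degree is $w\Phi^be$.

Away from $D$ we have $V=V_0\oplus V'$, where $V_0=\langle v,\dots,\Phi^{r-1}v\rangle$ and $V'=\bigcap_{j<r}\ker w\Phi^j$. The operator $\Phi-\sigma_0^{-1}v\,w\Phi^r$ preserves $V'$ and is nilpotent on $V/V'$. Let $\Phi'$ be its restriction to $V'$, which is the compression of $\Phi$ along $V_0$. The formula for the determinant of a rank one perturbation gives
\begin{equation}\label{sigma}
\sigma=\sigma_0\det(x-\Phi').
\end{equation}

Suppose that $p=2$ and that all the $\sigma_k$, $k\ge0$, vanish at a point $c$. The spans of the $\Phi^jv(c)$ and of the $w\Phi^j(c)$ are then orthogonal, of dimensions at least $a+l$ and $b+l$. These numbers add up to $n$, so they are the exact dimensions. By nilpotency
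\begin{equation}\label{atD}
\Phi^{a+l}v(c)=0,\qquad w\Phi^{b+l}(c)=0 .
\end{equation}

\begin{lemma}\label{closing}
Assume \eqref{H}. A nilpotent lift is trivial if $(\Phi')^l=0$ and \eqref{atD} holds at every $c\in D$. In particular, if $p=2$, it is trivial whenever $\sigma_k=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{atD} the map $\psi=w\Phi^r/\sigma_0:V\to AK$ is regular. By \eqref{sigma} it kills every $\Phi^jv$. If $\psi\ne0$, its restriction to the first $F_i$ on which it is non-zero induces a non-zero map $Q_i\to AK$, contradicting \eqref{H}. So $w\Phi^r=0$, and dually $\Phi^rv=0$. Generically, then, $\Phi$ is the sum of a Jordan block of size $r$ and of $\Phi'$. Its Jordan type dominates the type $(r,l^{p-1})$ of $\phi$, and so equals it. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Proof of Theorem~\ref{hook}}

By Theorem~\ref{main} and Corollary~\ref{long} we may assume that $\cE$ is transverse and $p=2$. Condition 1 is \eqref{H}, and it is necessary by \eqref{ends} and its dual. Put $v_0=\phi^av$ and $w_0=w\phi^b$. If $a$ or $b$ is zero, we let $S$ be the image of $v_0$, or $Y$ the kernel of $w_0$.

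\emph{Condition 2 is necessary.} Let $N$ be a non-zero section of the line bundle in condition 2. The rational Higgs field $\Phi=\phi+N$ is nilpotent, and $\Phi^r\ne0$. It therefore suffices to find, at each pole $c$ of $N$, a $\Phi$-stable lattice with associated graded $\Lambda$.

By duality we may assume that $a>0$ and that $Z_S$ has multiplicity $i\ge2$ at $c$. As $D$ is reduced, the term in $Z_Y$ contributes nothing there. Choose a basis $v_0,f_0$ of $W$ such that $M$ is spanned by $v_0+z^if_0$, and write $Nv_0=t(v_0+z^if_0)$. The bound on the pole says that $(a+1)\ord t\ge i$. Put
$$f=f_0+z^{-i}\sum_{k=1}^a(-1)^{k-1}t^k\phi^{a-k}v,$$
and let $\Lambda'$ be spanned by $v_0$, $f$ and the $\Lambda_k$ with $k\ne a+1$. Then $z^if_0\in\Lambda'$, so $\Phi v_0\in\Lambda'$. Moreover
$$\Phi f=-tf+(-1)^{a-1}z^{-i}t^{a+1}v+\phi f_0\in\Lambda' .$$
So $\Lambda'$ is the required lattice.

\emph{The conditions are sufficient.} Assume condition 1, and let $(V,\Phi)$ be a non-trivial nilpotent lift. Here $\sigma=\sigma_0x+\sigma_1$, and $\sigma_1\ne0$ by Lemma~\ref{closing}. As $\sigma_1=w\Phi^{n-1}v$, the map $e\mapsto P_e$ is injective. Over $\C(C)$ it identifies $F_{a+1}$ with the polynomials of degree at most $a+1$. The line spanned by $x^{a+1}$ is $F_{a+1}\cap\ker\Phi^{b+1}$. It is not divisible by $\sigma$ and has non-zero leading coefficient, so its image is a line subbundle $M\subset W$ other than $S$ and $Y$. Since $\ker\Phi^{b+1}$ is the image of $\Phi^{a+1}$, the same construction for the dual lift gives $M^\perp$.

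Let $N$ be the rational section of $\Hom(W/M,M)K$ with $w_0Nv_0=\sigma_1$. We show that $N$ violates condition 2. Let $i$ and $j$ be the multiplicities of $Z_S$ and $Z_Y$ at a point $c$, so that $\ord N=\ord\sigma_1-i-j$. By duality assume that $i\ge j$. We must show that $\ord N\ge-ai/(a+1)$, and we may assume that $i\ge1$. Since $D$ is reduced, $j=\ord\sigma_0\in\{0,1\}$. So with $x_0=-\sigma_1/\sigma_0$ the claim becomes
\begin{equation}\label{claim}
(a+1)\ord x_0\ge i .
\end{equation}
Complete $v,\dots,\Phi^av$ by a vector $f$ to a local basis of $F_{a+1}$. Then $M$ is spanned by the image of $\Phi^av+hf$, with $\ord h=i$. The corresponding element of $F_{a+1}\cap\ker\Phi^{b+1}$ has polynomial $(\sigma_0+hw_0(f))x^{a+1}$, and $\sigma_0+hw_0(f)$ has order $j$. Evaluating at $x_0$ and using \eqref{Pv}, we get
$$hP_f(x_0)=(\sigma_0+hw_0(f))\,x_0^{a+1}.$$
If $c\notin D$, then $x_0$ is regular and \eqref{claim} follows.

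If $c\in D$, normalise $w_0(f)=1$. Then $P_f$ is monic, and
$$h\,\big(P_f(x_0)-x_0^{a+1}\big)=\sigma_0x_0^{a+1}.$$
If $\sigma_1(c)\ne0$, the left side has order at least $i-a$ and the right side has order $-a$, which is impossible. So $\sigma_1(c)=0$ and $x_0$ is regular. By \eqref{atD}, $P_f\equiv x^{a+1}$ modulo $z$. The left side therefore has order at least $i+1$, and \eqref{claim} follows. \qed

\section{Existence of very stable Higgs bundles}\label{two}

\subsection{Twisting by the generalised Jacobian}

Keep the setting of a framed chain. Away from $D$, the chain $\cE$ is the direct sum of the chain generated by $v$ and the chain formed by the $Y_i$. The projector $\pi$ onto the latter has simple poles on $D$. So if $f$ is a local function equal to $1$ on $D$, then $1+(f-1)\pi$ is an automorphism of the framed chain near $D$.

Let $J_D$ be the generalised Jacobian of degree zero line bundles trivialised along $D$. For $D_1\le D$ it surjects onto $J_{D_1}$, and
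\begin{equation}\label{dimJ}
\dim J_{D_1}\ge\gamma+\deg D_1 .
\end{equation}
Given $\xi\in J_D$, we tensor the second summand by $\xi$ away from $D$ and leave $\cE$ unchanged near $D$. This defines a framed chain $\cE_\xi$. The bundles $Q_i$ and $Y_i$ are tensored by $\xi$, while $A$, $B$, $D$ and $D'$ are unchanged. If $\cE$ lies in an open subset $F^\circ\subset F$, then so does $\cE_\xi$ for general $\xi$. Below, $F^\circ$ is always a dense open subset on which Lemmas~\ref{generic} and \ref{weightone} hold.

\subsection{Two summands of higher rank}

Let $l=2$ and $\cE\in F^\circ$. Write $Q,Y$ for $Q_{a+1},Y_{a+1}$, and $Q',Y'$ for $Q_{a+2},Y_{a+2}$. For any lift put
$$\cP=\frac{F_{a+2}\cap\ker w\Phi^b}{\langle v,\dots,\Phi^av\rangle},\qquad\cQ=\frac{F_{a+2}}{\langle v,\dots,\Phi^{a+1}v\rangle}.$$
Then $\cQ$ is an extension of $Q'$ by $Q$, and $\cP\subset\cQ$ is the preimage of $Y'$. The Higgs field induces a map $\cP\to\cQ K$. Away from $D$ both bundles are identified with $V'$, and this map is $\Phi'$.

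The composite $Q\to\cQ K\to Q'K$ is induced by $\phi$, and its determinant has divisor $D'$. At $c\in D'$ the Higgs field maps the kernel of this composite into $Q_c$. The coefficients of that map have weight one, so they vanish for a nilpotent lift. Then $\Phi'\phi^{-1}:Q'\to\cQ$ is a regular splitting. In this splitting the component $Y'\to Q'K$ of $\Phi'$ vanishes too, since its values away from $D+D'$ are regular functions of weight one on $W^+_\cE$. Thus for a nilpotent lift
$$\cP=Q\oplus Y',\qquad\cQ=Q\oplus Q',\qquad\Phi'=\begin{pmatrix}0&\beta\\ \phi&0\end{pmatrix},\qquad\beta\in H^0(Y'^*QK).$$
Put $s=\beta\phi:Y\to QK^2$ and $t=\tr s$. The section $t$ has at most simple poles, on $D$, and $\sigma=\sigma_0\det(x^2-s)$. The space $H^0(Y'^*QK)$ is the same for all twists $\cE_\xi$.

\begin{lemma}\label{betazero}
If \eqref{H} holds, a nilpotent lift with $\beta=0$ is trivial.
\end{lemma}

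\begin{proof}
Let $c\in D$. The vector $\Phi^{a+1}v(c)$ defines an element of the kernel of $\cP_c\to\cQ_c$, which lies in $Y'_c$. So $\Phi^{a+2}v(c)$ is zero in $\cQ_c$, and hence zero by nilpotency. The condition $(\Phi')^2=0$ is self-dual, so also $w\Phi^{b+2}(c)=0$. Lemma~\ref{closing} now applies.
\end{proof}

Suppose that $s$ is not nilpotent, and write $\sigma=x^k\sigma^\times$ with $\sigma^\times(0)\ne0$. Let $U\subset C$ be the complement of $D$, of the zeros of $\sigma^\times(0)$, and of a fixed finite set outside which $K$, $A$ and $B$ are trivialised. Let $\Sigma\to U$ be the cover $\sigma^\times=0$. By \eqref{Pv}, $e\mapsto P_e$ induces a map
\begin{equation}\label{Pmap}
P:\cQ|_U=V/V_0\longrightarrow\cO_\Sigma
\end{equation}
which takes $\Phi'$ to multiplication by $x$. It is surjective, because $P_{\Phi^rv}$ is a unit on $\Sigma$. At a place of $\Sigma$ over $c\in D$ where $x$ has a pole, and for a section $e$ of $F_{a+2}$ near $c$,
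\begin{equation}\label{value}
P_e/x^{n-1-b}\ \text{ takes the value }\ w\Phi^be(c).
\end{equation}
The right side is the image of $e$ under the map $Q'\to Q'/Y'\cong\cO_D$ given by the framed chain. It does not depend on the lift.

\begin{lemma}\label{rankone}
For $D_1\le D$, let $\mathcal R(D_1)$ be the set of $\beta\in H^0(Y'^*QK)$ of rank one for which $t$ is non-zero with polar divisor $D_1$. If $\dim\mathcal R(D_1)\le\gamma+\deg D_1$, then for general $\xi\in J_D$ no nilpotent lift of $\cE_\xi$ has $\beta\in\mathcal R(D_1)$.
\end{lemma}

\begin{proof}
Let two twists $\cE_\xi,\cE_{\xi'}\in F^\circ$ have nilpotent lifts with the same $\beta\in\mathcal R(D_1)$. The cover $\Sigma$ is $x^2=t$. For each lift, \eqref{Pmap} is an isomorphism on the summand of $\cQ|_U$ where $\Phi'$ is invertible, and it kills the other summand. The ratio of the two maps is therefore a nowhere vanishing section on $\Sigma$ of the pullback of $\xi'\xi^{-1}$.

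Over each point of $D_1$ there is one place, and $x$ has a pole there. By \eqref{value} the ratio agrees at this place with the given trivialisation. Taking the norm, we see that the class of $(\xi'\xi^{-1})^2$ in $J_{D_1}$ is that of a divisor supported on the finite set $C\setminus(U\cup D_1)$. So each $\beta$ occurs for only countably many classes in $J_{D_1}$. By the action of $\T$, these classes depend only on $\beta$ up to scale. The set of pairs $(\xi,\beta)$ which occur is constructible. Its image in $J_{D_1}$ thus has dimension at most $\dim\mathcal R(D_1)-1$, and is not dense by \eqref{dimJ}.
\end{proof}

\subsection{Proof of Theorem~\ref{components}}

Only the ``if'' part remains. Type $(1,\dots,1)$ is covered by \cite{HH}, so let $F$ have type $(1^a,2^l,1^b)$ and satisfy \eqref{degrees}. The maps between consecutive line bundles are isomorphisms. Given this, a non-square $\phi_{ij}$ drops rank in codimension at least two in $\fg_{-1}$, and each determinant defines a reduced hypersurface. By Lemma~\ref{generic}, a general $\cE\in F$ is therefore transverse and has a frame.

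If $l=2$, then $\deg D'=4\gamma-d_{a+1}+d_{a+2}\ge2\gamma$. Moreover $D'$ is a general divisor of its degree, because $T_\cE F\to H^0(\cC)\to H^0(\cO_{D'}(D'))$ is surjective. So $h^0(K^2(-D'))\le\gamma$.

By \eqref{degrees}, the line bundles $Q_{a+1}^*AK$ and $B^*Y_{a+l}K$ have degree at most $\gamma$. For $l=2$ so do the other two in \eqref{H}, since $\deg D'\ge2\gamma$. Hence a general twist $\cE_\xi$ satisfies \eqref{H}.

If $l=1$, then $\sigma_1$ has weight one, so it vanishes for nilpotent lifts. Lemma~\ref{closing} shows that $\cE_\xi$ is very stable. If $l=2$, every non-zero $\beta$ lies in some $\mathcal R(D_1)\subset H^0(K^2(D_1-D'))$, and this space has dimension at most $\gamma+\deg D_1$. Lemmas~\ref{betazero} and \ref{rankone} show that $\cE_\xi$ is very stable for general $\xi$. \qed

\section{A very stable component of length five}\label{five}

Let $\gamma\ge6$. We prove Theorem~\ref{sharp} with type $(1,1,3,3,1)$ and degrees
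$$(d_1,\dots,d_5)=\big(0,-2\gamma,-2\gamma,-4\gamma,\lceil-4\gamma/3\rceil\big).$$
In the notation above, $a=2$, $b=1$, $l=2$ and $p=3$. The bundles $Y,Y',Q,Q'$ have rank two, and
$$\deg D'=4\gamma,\qquad\deg Q=\deg Q'=2\gamma,\qquad\deg Y=\deg Y'=-6\gamma-d_5 .$$
Dimensions of moduli are those of stacks. Bundles of rank $k$ have dimension $k^2\gamma$, and extensions of $V_2$ by $V_1$ contribute a further $-\chi(V_2^*V_1)$.

\subsection{The component}

A framed chain with these invariants is given by the following data: the line bundle $A$; the bundle $Y$; a reduced divisor $D$ with non-zero vectors $y_c\in(YA^*K^2)_c$ for $c\in D$; and a disjoint reduced divisor $D'$ with lines $\ell_c\subset Y_c$ for $c\in D'$. Indeed, $E_3$ is obtained from $AK^{-2}\oplus Y$ by adjoining $(1,-y_c)/z$ at each $c\in D$. The bundle $Y'$ is the modification of $YK^{-1}$ such that $Y\to Y'K$ kills the lines $\ell_c$. Then $E_4$ is built from $Y'$ as $E_3$ is from $Y$, and $E_5=AK^{-4}(D)$.

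These data form an irreducible family. We may start the construction from any of $Y,Y',Q,Q'$, so for general data each of these is a general bundle. In particular they are stable. Condition \eqref{H} holds, because the Euler characteristics involved are $0$ and $-4\gamma-3d_5\le0$.

The bundles $E_3$ and $E_4$ are also stable for general data. To see this, note that a general bundle $G$ of rank three and slope at least $2\gamma$ is globally generated. Otherwise it maps non-trivially to some $K(c)$, so it has a line bundle quotient of degree $k$ with $3k-\deg G\le3$. Such bundles have dimension at most $7\gamma+3k-\deg G<9\gamma$. Now for $i=3,4$ the bundles $E_iA^*K^{i-1}$ and $E_i^*BK^{5-i}$ have slope at least $2\gamma$. So a general $E_i$, with general sections of these two bundles, occurs in our family.

The slope $\mu$ of $E$ satisfies $-4\gamma/3<\mu<-\gamma$. Stability can be tested on proper non-zero subchains $G=\bigoplus G_i$ of subbundles. If $G_2\ne0$, then $E/G$ is a quotient of $E_1\oplus Q\oplus Q'$ and has slope at least $0$. If $G_5=0$, then $G\subset Y\oplus Y'$ has slope at most $-7\gamma/3$. Otherwise $G=G_3\oplus G_4\oplus E_5$, with ranks $k\le k'$ for $G_3,G_4$, and
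$$\deg G-\mu\rank G\le k(-\tfrac23\gamma-\mu)+k'(-\tfrac43\gamma-\mu)+d_5-\mu .$$
This is largest for $k=k'=3$, when it equals $2\gamma+2\mu<0$. So the general chain is stable. By Lemma~\ref{generic}, these chains are dense in a component $F$.

\subsection{Nilpotent lifts}

Let $\cE\in F$ be general, and consider a nilpotent lift with $\beta\ne0$. Both $t$ and $\det s$ have at most simple poles. Let $D_1\le D$ be the divisor where at least one of them has a pole, and put $e=\deg D_1$.

Near a point of $D-D_1$, the map $s$ preserves $Y$ or $Q$. Indeed, in a basis $y_1,y_2$ of $Y$ with $Q=\langle y_1/z,y_2\rangle$, only the first row of $s$ can have poles. Regularity of $t$ makes $s_{11}$ regular. Regularity of $\det s$ then makes $s_{12}$ regular or $s_{21}$ divisible by $z$.

Let $G$ be the bundle which equals the preserved lattice near $D-D_1$, and $Y$ elsewhere. There are finitely many possibilities for $D_1$ and $G$, and we treat each separately. The bundle $G$ is general and independent of $(D',\ell_c)$. The map $s$ is a section of $\End G\otimes K^2(D_1)$ which kills every $\ell_c$.

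\paragraph{The nilpotent case.}
Here $D_1=0$. A rank two bundle with a non-zero nilpotent $s$ is an extension of a line bundle $M'$ by a line bundle $M$, with a non-zero map $M'\to MK^2$. If this map has $k$ zeros, these objects have dimension $(\gamma+k)+(5\gamma-k)=6\gamma$. So for general $G$ the cone of nilpotent $s$ has dimension at most $2\gamma$. Each general condition $s(\ell_c)=0$ lowers the dimension of a non-zero cone, and there are $4\gamma$ of them. So this case does not occur.

\paragraph{The case $\det s\ne0$.}
Put $\Delta=t^2-4\det s\in H^0(K^4(2D_1))$. If $\Delta=0$, then $t$ has no poles and vanishes on $D'$. So $t=0$ and $\det s=0$, which is excluded. Hence $\Delta\ne0$, and $\Sigma$ is a reduced cover of degree four.

Fix $A$ and $D$. The data $(G,(y_c)_{c\in D_1},D',(\ell_c))$ are general in a family of dimension $12\gamma+2e$. We bound the dimension of those which arise from a lift such that $\Delta$ has $\nu$ distinct zeros.
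\begin{enumerate}
\item The section $\Delta$ depends on at most $\nu+1$ parameters. It determines the polar parts of $t$ up to sign, so $t$ depends on at most $3\gamma$ more. This fixes $U$ and $\Sigma$. It leaves finitely many choices for $D'$, on which $\det s$ vanishes.
\item The curve $\Sigma$ is an \'etale double cover of the spectral curve $\Sigma'\to U$ of $s$, and $\cQ|_U$ is the pullback of the $\cO_{\Sigma'}$-module $G|_U$. By rank, \eqref{Pmap} is an isomorphism. So $G|_U$ is a line bundle on $\Sigma'$ with trivial square, and there are finitely many of these.
\item At $c\notin U$ we choose a lattice stable under $s$, or under $zs$ if $c\in D_1$. If $c\in D'$ we also choose a stable line in its fibre. This depends on at most $\lfloor\ord_c\Delta/2\rfloor$ parameters, up to countably many choices, by the rank two case of \cite{KL}. Explicitly, the lattices on which the trace-free part vanishes to order exactly $j$ form one orbit of the centraliser, of dimension $\lfloor\ord_c\Delta/2\rfloor-j$. There are infinitely many stable lines only if $j\ge1$. In total this gives at most $8\gamma+2e-\nu$ parameters.
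\item The isomorphism $P$ is determined up to a unit on $\Sigma$. This gives at most four parameters, up to countably many choices. Near $c\in D_1$ we have $Q=Y+sY$, and $x$ has a pole at some place over $c$. So $P$ determines the map $Q'\to\cO_c$ by \eqref{value}, and hence determines $y_c$.
\end{enumerate}
The sum is $11\gamma+2e+5<12\gamma+2e$. So this case does not occur for general $\cE$.

\paragraph{The case $\det s=0$ and $t\ne0$.}
We verify the hypothesis of Lemma~\ref{rankone}. The argument above about lattices applies to every $\beta\in\mathcal R(D_1)$. So such a $\beta$ is a regular map $G_2\to G_1K$ for one of finitely many pairs $(G_1,G_2)$. This pair equals $(Q,Y')$ near $D_1$, and $(Y,Y')$ or $(Q,Q')$ near each other point. We have $\deg G_1-\deg G_2=e$.

The pair $(G_1,G_2)$ is general. Indeed $G_1$ is general and independent of $(D',\ell_c)$, and $G_2$ is the modification along the $\ell_c$ of a general bundle $G_0$, also independent of these data. When $(D',\ell_c)$ varies, the Kodaira--Spencer map of $G_2$ has cokernel $H^1(G_0^*G_2)=\Hom(G_2,G_0K)^*$. This vanishes, because $G_2$ and $G_0K$ are stable of the same slope and have different determinants.

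A rank one map $G_2\to G_1K$ is given by a line bundle quotient $M'$ of $G_2$, a line subbundle $M\subset G_1$, and a map $M'\to MK$ with $k\ge0$ zeros. The four line bundles and this map have dimension $3\gamma+k$. The two extensions contribute $6\gamma+e-2k$. Pairs of bundles have dimension $8\gamma$, so for a general pair the rank one maps have dimension at most $\gamma+e$, as required.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a dense open $F^\circ\subset F$ on which Lemma~\ref{weightone} and \eqref{H} hold, the first two cases do not occur, and the bound of the third case holds. Let $\cE\in F^\circ$. For general $\xi$ we have $\cE_\xi\in F^\circ$, and Lemma~\ref{rankone} excludes the third case for $\cE_\xi$. So every nilpotent lift of $\cE_\xi$ has $\beta=0$, and is trivial by Lemma~\ref{betazero}.
\end{proof}

\section{Further issues}\label{further}

\subsection{Type $(2,2)$}

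The introduction of \cite{PN} states that all components of length two are wobbly in rank greater than three. Theorem~\ref{components} disagrees with this for type $(2,2)$ with $0<d_1-d_2\le2g-2$, so we give a second argument for that case. Applying Lemma~\ref{weightone} as in Section~\ref{two}, with $V$ in place of $\cQ$, a nilpotent lift of a general chain has the form $\phi+\beta$. Then $\beta\phi\in H^0(\End E_1\otimes K^2)$ is nilpotent and kills $\deg D'\ge2\gamma$ general lines. By the count in the nilpotent case of Section~\ref{five}, it is zero.

\subsection{The remaining types}

A complete list of very stable components would have to cover the lengths $2\le r\le5$ with a summand of rank at least three. There, apart from hook types and Theorem~\ref{sharp}, we have only the necessary conditions of Theorem~\ref{main}, Theorem~\ref{heredity} and Proposition~\ref{inequalities}. For example, the inequalities allow the type $(1,3,4,3,1)$ with slopes $(\epsilon,\epsilon,0,-\epsilon,-\epsilon)$ for small $\epsilon>0$. They also allow $(p,2p,p)$ for every $p$, with nearly equal slopes. We do not know whether these components are very stable.

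\end{document}
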